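# When is a Cox ring an upper cluster algebra?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a normal complex variety and $Y$ an open subset whose ring of functions is an upper cluster algebra. Francone constructed a graded upper cluster algebra inside the Cox ring of $Z$ when $Z$ is smooth, $Y$ has trivial Picard group and only constant units, and the seed has maximal rank. We remove the smoothness and the condition on the units of $Y$, and we show that for quasi-affine $Y$ either of the other two hypotheses suffices alone. A smooth affine threefold shows that they cannot both be dropped. We prove that the lifted algebra is the whole Cox ring exactly when the cluster volume form has a pole along every boundary divisor. As applications, we treat projected Richardson varieties and classify the smooth projective surfaces whose Cox ring is a graded upper cluster algebra.

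## 1 Introduction

Let $Z$ be a normal complex variety with finitely generated class group and $\mathcal O(Z)^\times=\mathbb C^\times$. Under these standard assumptions the Cox ring
$$\operatorname{Cox}(Z)=\bigoplus_{[E]\in \operatorname{Cl}(Z)}H^0(Z,\mathcal O(E))$$
is well defined [ADHL]. Suppose that $\mathcal O(Y)$ is the upper cluster algebra $\overline{\mathcal A}(t)$ of a seed $t$, for some open subset $Y\subseteq Z$. Let $E_d$ $(d\in D)$ be the prime divisors of $Z$ contained in $Z\setminus Y$, and let $\sigma_d$ be their canonical sections.

Using his minimal monomial lifting [F1], Francone showed that $\operatorname{Cox}(Z)$ contains a graded upper cluster algebra, and that the two rings agree once the $\sigma_d$ are inverted [F2, Theorems 1.1 and 3.6]. He assumes that $Z$ is smooth, that $\operatorname{Pic}(Y)=0$, that $\mathcal O(Y)^\times=\mathbb C^\times$, and that $t$ has maximal rank and satisfies two coprimality conditions. The inclusion can be strict, and [F2, Proposition 2.19] reduces the question of equality to a comparison of valuations on the whole Cox ring.

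To go beyond trivial class group, we allow exchange binomials to have nonzero complex coefficients, which we call *scalars*. A seed whose scalars all equal $1$ is *ordinary*. These are the seeds of [F2].

**Theorem 1.1.** *Let $Z$ be a normal variety with $\mathcal O(Z)^\times=\mathbb C^\times$. Let $Y\subseteq Z$ be open, with $\mathcal O(Y)=\overline{\mathcal A}(t)$ for an ordinary seed $t$. Assume one of the following.*

* *(a) $\operatorname{Cl}(Y)=0$.*
* *(b) $Y$ is quasi-affine and $t$ has maximal rank.*
* *(c) $Y$ is smooth and affine, and $\overline{\mathcal A}(t)$ equals the cluster algebra $\mathcal A(t)$.*

*Then $\operatorname{Cl}(Z)$ is finitely generated, and there is an explicit $\operatorname{Cl}(Z)$-graded seed $\tilde t$, with roots of unity as scalars and with the $\sigma_d$ among its frozen variables, such that*
$$\overline{\mathcal A}(\tilde t)\subseteq \operatorname{Cox}(Z),\qquad \overline{\mathcal A}(\tilde t)_{\prod\sigma_d}=\operatorname{Cox}(Z)_{\prod \sigma_d}.$$
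*Up to frozen factors, every cluster variable of $\mathcal A(t)$ is a product of cluster variables of $\mathcal A(\tilde t)$. The seed $\tilde t$ is ordinary if the columns of the exchange matrix of $t$ are primitive, which is automatic in case (a).*

Case (a) contains Francone's theorem, and under his hypotheses $\tilde t$ is his seed. In cases (b) and (c) the cluster variables can factor in the Cox ring, and then $\tilde t$ has more mutable vertices than $t$.

The next result settles the question of equality. Let $\Omega=\bigwedge_i d\log x_i$ be the volume form of the cluster of $t$. Up to sign, it is invariant under mutation.

**Theorem 1.2.** *In the setting of Theorem 1.1, the following are equivalent.*

1. *$\overline{\mathcal A}(\tilde t)=\operatorname{Cox}(Z)$.*
2. *$\Omega$ has a pole along $E_d$ for every $d\in D$.*

*If $Z$ is complete, or if $\mathcal O(Y)^\times=\mathbb C^\times$, they are also equivalent to:*

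3. *The degrees of the frozen variables of $\tilde t$ add up to $-K_Z$.*

*In general, the $\sigma_d$ that must be inverted to obtain equality are exactly those for which $E_d$ is not a pole of $\Omega$.*

One would like Theorem 1.1 to hold for every smooth affine $Y$, and with ordinary seeds. Both statements are false, already for $Z=Y$.

**Theorem 1.3.** *There are smooth affine varieties $Y_1$ and $Y_2$, with constant units and with ordinary upper cluster algebras as coordinate rings, such that:*

1. *all the seeds of $\mathcal O(Y_1)$ are coprime, but $\operatorname{Cox}(Y_1)$ is not a graded upper cluster algebra, even with scalars;*
2. *the seeds of $\mathcal O(Y_2)$ have maximal rank, but $\operatorname{Cox}(Y_2)$ is not the upper cluster algebra of an ordinary graded seed.*

These results rest on a description of all the graded upper cluster structures on a Cox ring in terms of tori in $Z$ (Theorem 3.4). We give two applications.

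**1. Richardson varieties.** The Cox ring of every projected Richardson variety, for instance a closed Richardson or positroid variety, is an ordinary graded upper cluster algebra (Corollary 4.3). Here $Z$ is usually singular and $Y$ has nonconstant units.

**2. Surfaces.** A *Looijenga pair* is a smooth projective rational surface together with a connected, singular, nodal anticanonical curve.

**Theorem 1.4.** *Let $Z$ be a smooth projective surface with finitely generated Picard group. Then $\operatorname{Cox}(Z)$ is a graded upper cluster algebra, with scalars allowed, if and only if there is a Looijenga pair $(Z,\Delta)$ such that $Z\setminus\Delta$ contains no $(-2)$-curve.*

**Related work.** The view of mutations as changes of toric model is due to Gross, Hacking and Keel [GHK1], and it underlies Section 3. They identify upper cluster algebras with principal or very general coefficients with Cox rings of $\mathcal X$-varieties or of their very general fibres. Mandel [Ma] extends this to partial compactifications. In particular, the sufficiency in Theorem 1.4 is known for very general pairs. Our scalars are roots of unity, so genericity is not available, and Theorem 1.3 shows that this matters.

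Enwright, Francone, Moraga and Spink [EFMS] prove that a $\mathbb Q$-factorial klt Fano variety is of cluster type if and only if its Cox ring is a graded *mutation semigroup algebra*. That class allows arbitrary exchange polynomials and involves only the neighbours of one seed. The link between class groups and factors of exchange binomials goes back to [GELS], and toric models with reducible exchange polynomials appear in [Mo]. Cox rings of certain blow-ups are studied in [Muk].

### 1.1 Structure of the paper

Section 2 collects facts on seeds, valuations and Cox rings. Section 3 introduces cluster charts and isolates the obstruction to lifting, which we call resonance. Theorems 1.1 and 1.2 are proved in Section 4, Theorem 1.4 in Section 5, and Theorem 1.3 in Section 6.

## 2 Preliminaries

**General notation.** A *variety* is a normal integral scheme of finite type over $\mathbb C$, not necessarily separated. The valuation of a prime divisor $E$ is $v_E$, and we write $v_j$ for $v_{E_j}$. We put $b^\pm=\max(\pm b,0)$, and apply this to vectors entrywise.

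### 2.1 Seeds with scalars

A *seed* $s$ consists of:

* a finite set $I=I_{uf}\sqcup I_{sf}\sqcup I_{hf}$ of mutable, semi-frozen and highly frozen vertices;
* a matrix $B\in\mathbb Z^{I\times I_{uf}}$, with columns $B_k$, whose principal part is skew-symmetrizable;
* free generators $(x_i)_{i\in I}$ of a field over $\mathbb C$;
* scalars $c_k\in\mathbb C^\times$ for $k\in I_{uf}$.

We assume that no column is zero. This loses nothing for ordinary seeds, since a vertex with zero column can be declared semi-frozen. Put
$$u_k=c_kx^{B_k},\qquad P_k=x^{B_k^-}(1+u_k).$$
The mutation $\mu_k$ changes $B$ as usual, replaces $x_k$ by $x_k'=P_k/x_k$, and sets $c_k'=c_k^{-1}$ and $c_j'=c_jc_k^{b_{kj}^+}$ for $j\ne k$. Thus
$$u_k'=u_k^{-1},\qquad u_j'=u_ju_k^{b_{kj}^+}(1+u_k)^{-b_{kj}}=u_j\bigl(1+u_k^{-\operatorname{sgn}b_{kj}}\bigr)^{-b_{kj}}.\tag{1}$$
Mutation is an involution up to rescaling of the variables. Seeds with scalars are specializations of seeds with coefficients, so the Laurent phenomenon [FZ, Theorem 3.1] holds for them.

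Let $L(s)=\mathbb C[x_i^{\pm1}:i\in I]$, and set
$$\mathcal U^\circ(s)=L(s)\cap\bigcap_k L(\mu_ks),\qquad \overline{\mathcal A}{}^\circ(s)=\bigcap_{s'\sim s}L(s').$$
For frozen $i$, the $x_i$-adic valuation $\operatorname{ord}_i$ is unchanged by mutation, because $x_i\nmid P_k$. The *upper bound* $\mathcal U(s)$ and the *upper cluster algebra* $\overline{\mathcal A}(s)$ are the subrings of these two rings on which $\operatorname{ord}_i\geq0$ for all $i\in I_{hf}$. The *cluster algebra* $\mathcal A(s)$ is generated by all the cluster variables and the inverses of the semi-frozen ones.

A Laurent monomial that lies in $\mathcal U(s)$ has nonnegative exponents outside $I_{sf}$, since $P_k$ is not a unit of $L(\mu_ks)$.

A seed is *coprime* if the $P_k$ are pairwise coprime in $L(s)$.

**Theorem 2.1** ([BFZ, Corollary 1.7, Proposition 1.8]). *Let $t$ be an ordinary seed. If all the seeds $t'\sim t$ are coprime, which holds when $t$ has maximal rank, then $\overline{\mathcal A}{}^\circ(t)=\mathcal U^\circ(t)$. Hence $\overline{\mathcal A}(t)=\mathcal U(t)$.*

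We call $s$ *resonant* if $u_j=u_k^{\pm1}$ for some $j\neq k$, and *free of resonance* if no seed $s'\sim s$ is resonant. By (1), both notions depend only on the $u_k$ and on the principal part of $B$.

**Lemma 2.2.** *If $s$ is resonant, then $\overline{\mathcal A}{}^\circ(s)\ne\mathcal U^\circ(s)$.*

*Proof.* If $u_j=u_k^{\pm1}$, then $b_{jk}=b_{kj}=0$, and $P_j$ is a scalar multiple of $P_k$. Up to scalars, $P_k/(x_jx_k)$ equals $x_k'/x_j$, $x_j'/x_k$ and $x_j'x_k'/P_k$. So it lies in $\mathcal U^\circ(s)$ but not in $L(\mu_j\mu_ks)$. ∎

### 2.2 Valuations on a torus

Let $L=\mathbb C[M]$ be a Laurent polynomial ring, with monomials $\chi^m$, dual lattice $N$ and invariant volume form $\Omega$. For $n\in N$, the *monomial valuation* $v_n$ sends a Laurent polynomial to the minimum of $\langle m,n\rangle$ over its support.

For an irreducible $g\in\mathbb C[n^\perp]$, let $L_{n,g}$ be the Laurent polynomial ring with monomials $\chi^mg^{-\langle m,n\rangle}$. It has the same volume form as $L$, it contains $g$ as a prime element, and $L_{n,g}[g^{-1}]=L[g^{-1}]$. Let $v_{n,g}$ be its $g$-adic valuation. Neither $L_{n,g}$ nor $v_{n,g}$ changes when $g$ is multiplied by a unit of $\mathbb C[n^\perp]$. If $n\neq0$ and $f=\sum f_i\in L$, where $f_i$ collects the monomials with $\langle m,n\rangle=i$, then
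$$v_{en,g}(f)=\min_i\,(ei+\operatorname{ord}_gf_i)\qquad(e\in\mathbb Z).\tag{2}$$

Let $v=v_E$, where $E$ is a prime divisor on a variety birational to $\operatorname{Spec}L$. Define $n(v)\in N$ by $\langle m,n(v)\rangle=v(\chi^m)$, and put
$$a(v)=a(E)=1+\operatorname{ord}_E\Omega .$$
Clearly $v\geq v_{n(v)}$ on $L$. A wedge product of forms $d\log f$ has at most a simple pole along $E$. Writing $\Omega$ in local coordinates gives the usual estimate:

(∗) *If $v$ has a centre of codimension $q$ on a smooth variety on which $\Omega$ is regular, then $a(v)\geq q$.*

The first part of the next lemma is classical; see [GHK1, Section 1].

**Lemma 2.3.** *Let $n=n(v)$.*

1. *We have $a(v)\geq0$, with equality if and only if $v=v_n$.*
2. *We have $a(v)=1$ if and only if $v=v_{n,g}$ for some irreducible $g\in\mathbb C[n^\perp]$.*

*Proof.* If $n=0$, then $v$ has a centre on the torus, and both claims follow from (∗). Assume $n\ne0$. Choose coordinates $z_1,\dots,z_l$ on the torus with $v(z_1)=e>0$ and $v(z_i)=0$ for $i>1$.

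The residue of $\Omega$ along $E$ is $\pm e\,d\log z_2\wedge\dots\wedge d\log z_l$. It is nonzero exactly when $z_2,\dots,z_l$ are algebraically independent on $E$. This means that $v$ is trivial on $\mathbb C[n^\perp]$, or equivalently that $v=v_n$. This proves 1.

Clearly $a(v_{n,g})=1$. Conversely, let $a(v)=1$. By 1, the centre of $v$ on $\operatorname{Spec}\mathbb C[n^\perp]$ has codimension $q\geq1$. Take local equations $g_1,\dots,g_q$ at its generic point, and complete them to local coordinates. Then $\Omega$ is the product of a unit, of $g_1\cdots g_q$, and of a wedge of forms $d\log$. Hence $1\geq\sum v(g_i)$.

So the centre is a hypersurface $\{g=0\}$ with $v(g)=1$. The monomials of $L_{n,g}$ then have valuation zero, and $v$ has a centre on $\operatorname{Spec}L_{n,g}$. By (∗), this centre is the divisor of $g$. ∎

### 2.3 Charts and Cox rings

We use the fact that a family of discrete valuations of finite character that defines a Krull domain contains the valuations of all its height one primes [Mat, Theorem 12.3].

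**Lemma 2.4.** *Let $X$ be a variety that is quasi-affine or has $\operatorname{Cl}(X)=0$. Then $\mathcal O(X)$ is a Krull domain with fraction field $\mathbb C(X)$. The prime divisors of $X$ correspond bijectively, through their valuations, to its height one primes.*

*Proof.* If $\operatorname{Cl}(X)=0$, write each prime divisor as $E=\operatorname{div}p_E$. Every rational function $f\ne0$ is a unit times $\prod p_E^{v_E(f)}$, and the claim follows.

If $X$ is quasi-affine, it is separated and covered by affine open sets $X_f$ with $\mathcal O(X_f)=\mathcal O(X)_f$. So distinct prime divisors give distinct height one primes. All height one primes arise, since the $v_E$ define $\mathcal O(X)$. ∎

**Definition 2.5.** A *chart* on a variety $X$ is a Laurent polynomial ring $L=\mathbb C[M]$ with fraction field $\mathbb C(X)$, together with finitely many distinct prime divisors $(E_j)_{j\in J}$, called *outer*. We require that $E\mapsto v_E$ be a bijection from the other prime divisors of $X$ onto the valuations of the primes of $L$. We write $n_j=n(v_j)$.

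For example, an open torus in $X$ gives a chart. Since $L$ is factorial, $\operatorname{Cl}(X)$ is the cokernel of the map $M\to\mathbb Z^J$, $m\mapsto\operatorname{div}\chi^m$.

Suppose that $Z$ has a chart and that $\mathcal O(Z)^\times=\mathbb C^\times$. Then this map is injective. We embed $L$ in $\mathbb C[y_j^{\pm1}:j\in J]$ by
$$\chi^m=\prod_jy_j^{\langle m,n_j\rangle}.\tag{3}$$
A *homogeneous fraction* is an element $F=fy^p$ with $f\in\mathbb C(Z)^\times$ and $p\in\mathbb Z^J$. Its divisor $\operatorname{div}F=\operatorname{div}f+\sum p_jE_j$ is well defined, and its degree is the class of this divisor. Fractions of distinct degrees are linearly independent.

By [ADHL, Construction 1.4.2.1], applied to the group $\bigoplus\mathbb ZE_j$, the ring $\operatorname{Cox}(Z)$ is the span of the homogeneous fractions with effective divisor. The variable $y_j$ is the canonical section of $E_j$. We say that a seed is *graded* if its variables are homogeneous and its elements $u_k$ have degree zero.

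## 3 Cluster charts

### 3.1 The seed of a cluster chart

**Definition 3.1.** A *cluster chart* on a variety $U$ is a chart $(L,(E_k)_{k\in J_{uf}})$ together with elements $u_k=c_k\chi^{m_k}$, where $c_k\in\mathbb C^\times$ and $m_k\in M$ is primitive, such that:

1. $a(E_k)=1$ and $v_k(1+u_k)>0$ for all $k$;
2. the matrix $b_{jk}=v_j(u_k)=\langle m_k,n_j\rangle$ is skew-symmetrizable.

The binomial $1+u_k$ is irreducible and lies in $\mathbb C[n_k^\perp]$. So Lemma 2.3 gives
$$v_k=v_{n_k,1+u_k}.\tag{4}$$
Let $E_k'$ be the non-outer prime divisor that corresponds to the prime $1+u_k$ of $L$. If $U$ is separated, then $n_k\ne0$, as otherwise $E_k$ and $E_k'$ would have the same valuation. For $j\ne k$ we have
$$v_j(1+u_k)=-b_{jk}^-\quad\text{unless }u_j=u_k^{\pm1}.\tag{5}$$
This is clear if $b_{jk}\neq0$. If $b_{jk}=0$, then (4) shows that $v_j(1+u_k)>0$ only when $1+u_j$ divides $1+u_k$, that is, when $u_j=u_k^{\pm1}$.

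For the rest of this section, $U$ is an open subset of a variety $Z$ with $\mathcal O(Z)^\times=\mathbb C^\times$. Let $(E_j)_{j\in J_f}$ be the prime divisors of $Z$ outside $U$. A cluster chart on $U$ gives a chart on $Z$ with $J=J_{uf}\sqcup J_f$.

The *seed of the cluster chart* has variables $(y_j)_{j\in J}$, mutable vertices $J_{uf}$, highly frozen vertices $J_f$, matrix $(v_j(u_k))$ and scalars $c_k$. By (3), its elements $u_k$ are those of the chart, so it is graded. We apply the terminology of resonance to cluster charts too.

Let $R=\operatorname{Cox}(Z)[y_j^{-1}:j\in J_f]$. It is spanned by the homogeneous fractions whose divisor is effective on $U$. More generally, we say that a graded seed with variables $(y_j)_{j\in J}$ *lies over* a cluster chart on $U$ if:

* it has the same elements $u_k$ as the chart;
* the degrees of its variables generate $\operatorname{Cl}(Z)$, and the degree zero part of its Laurent ring is $L$;
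* $\operatorname{div}(y_j)|_U$ equals $E_j$ for mutable $j$, and $0$ for frozen $j$.

**Lemma 3.2.** *Let $s$ lie over a cluster chart on $U$. Then $\mathcal U^\circ(s)=R$.*

*If $s$ is not resonant, then $\mu_ks$ lies over a cluster chart with ring $L'=L_{n_k,1+u_k}$, in which $E_k'$ replaces $E_k$. Its vectors are*
$$n_k'=-n_k,\quad m_k'=-m_k,\qquad n_j'=n_j+b_{jk}^-n_k,\quad m_j'=m_j+b_{kj}^+m_k\quad(j\neq k).\tag{6}$$

*Proof.* Every homogeneous fraction has the form $fy^p$, and it lies in $L(s)$ exactly when $f\in L$. So $L(s)$ is spanned by the homogeneous fractions whose divisor is effective on $U$ away from the outer divisors.

The Laurent monomials of $\mu_ks$ are the elements $y^p(1+u_k)^{-p_k}$. Hence the degree zero part of $L(\mu_ks)$ is $L'$. The rings $L$ and $L'$ agree after inverting $1+u_k$. So, by (4), $L'$ is a chart on $U$ with outer divisors $E_k'$ and $E_j$ $(j\ne k)$. Moreover,
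$$\operatorname{div}(y_k')|_U=E_k'+\sum_{j\in J_{uf}\setminus\{k\}}\bigl(b_{jk}^-+v_j(1+u_k)\bigr)E_j.\tag{7}$$
Thus the description of $L(s)$ also applies to $L(\mu_ks)$, with the new outer divisors. No divisor of $U$ is outer for all these charts. Intersecting degree by degree, we get $\mathcal U^\circ(s)=R$.

Now let $s$ be non-resonant. By (5), the divisor (7) is $E_k'$. The formulas (6) follow from (1) and (5). The vector $m_j'$ is primitive, because it is either $m_j$ or its image under the automorphism $m\mapsto m+\langle m,n_k\rangle m_k$. The volume form is unchanged, so $a=1$ on every prime divisor of $U$.

Clearly $u_k'=-1$ on $E_k'$. Let $j\neq k$. If $b_{kj}=0$, then $u_j'=u_j$. Otherwise $b_{jk}$ and $b_{kj}$ have opposite signs, so $u_k^{-\operatorname{sgn}b_{kj}}$ vanishes on $E_j$. In both cases, (1) gives $u_j'=-1$ on $E_j$.

Finally, the matrix of the new chart is the principal part of the matrix of $\mu_ks$, which is skew-symmetrizable. ∎

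**Theorem 3.3.** *Let $s$ be the seed of a cluster chart on $U\subseteq Z$.*

1. *$\mathcal U(s)$ is a graded subalgebra of $\operatorname{Cox}(Z)$. For $J'\subseteq J_f$, the two rings agree after inverting $\prod_{j\in J'}y_j$ if and only if $J'$ contains every $j\in J_f$ with $a(E_j)>0$.*
2. *$\overline{\mathcal A}(s)=\mathcal U(s)$ if and only if $s$ is free of resonance.*

*Proof.* By Lemma 3.2, both rings in 1 are graded subrings of $R$. Let $F=fy^p\in R$ be homogeneous, so that $f\in L$. By (3), $\operatorname{ord}_jF=v_{n_j}(f)+p_j$. Therefore
$$F\in\mathcal U(s)\iff v_{n_j}(f)+p_j\geq0\ \text{ for all }j\in J_f,$$
$$F\in\operatorname{Cox}(Z)\iff v_j(f)+p_j\geq0\ \text{ for all }j\in J_f.$$
Inverting $y_j$ removes the condition indexed by $j$. We have $v_j\geq v_{n_j}$ on $L$, with equality when $a(E_j)=0$. This gives the inclusion and the sufficiency.

If $a(E_j)>0$, Lemma 2.3 gives $f\in L$ with $v_j(f)>v_{n_j}(f)$. Then $f\prod_{i\in J}y_i^{-v_i(f)}$ lies in $\operatorname{Cox}(Z)$ and has $\operatorname{ord}_j<0$. This proves the necessity.

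The equality in 2 is equivalent to $\overline{\mathcal A}{}^\circ(s)=\mathcal U^\circ(s)$. If $s$ is free of resonance, Lemma 3.2 and induction give $\mathcal U^\circ(s')=R$ for every $s'\sim s$. Hence $\overline{\mathcal A}{}^\circ(s)=R$.

Otherwise, let $s'$ be the first resonant seed along some sequence of mutations. It still lies over a cluster chart, so $\mathcal U^\circ(s')=R$. By Lemma 2.2, $\overline{\mathcal A}{}^\circ(s)\neq R$. ∎

### 3.2 All the cluster structures on a Cox ring

**Theorem 3.4.** *Let $Z$ have finitely generated class group and constant units. The graded seeds $s$ with $\overline{\mathcal A}(s)=\operatorname{Cox}(Z)$ are exactly the seeds of those cluster charts on open sets $U\subseteq Z$ that are free of resonance and whose volume form has a pole along every prime divisor outside $U$.*

*Proof.* One direction is Theorem 3.3. Conversely, let $s$ be a graded seed with variables $y_j$ and $\overline{\mathcal A}(s)=\operatorname{Cox}(Z)$. Up to scalars, the nonzero homogeneous elements of $\operatorname{Cox}(Z)$ form the monoid of effective divisors. So homogeneous units are constant, and $s$ has no semi-frozen vertex.

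If $y_j=FG$ in $\operatorname{Cox}(Z)$, then $F$ and $G$ are units of $L(s)$. They are therefore monomials with nonnegative exponents, and one of them is constant. Hence the $E_j=\operatorname{div}y_j$ are distinct prime divisors.

Let $X=Z\setminus\bigcup E_j$. Since $\operatorname{Cox}(Z)_{\prod y_j}=L(s)$, the classes of the $E_j$ generate $\operatorname{Cl}(Z)$, and so $\operatorname{Cl}(X)=0$. Moreover $\mathcal O(X)$ is the degree zero part $L$ of $L(s)$, which is a Laurent polynomial ring. By Lemma 2.4, $(L,(E_j))$ is a chart on $Z$.

The same argument applies to $\mu_ks$. Thus $E_k'=\operatorname{div}y_k'$ is prime, and it differs from all the $E_j$. We get
$$\operatorname{div}(1+u_k)=E_k+E_k'-\sum_jb_{jk}^-E_j .$$
So $1+u_k$ vanishes on $E_k$ and is prime in $L$. The latter forces the exponent of $u_k$ to be primitive. The chart of $\mu_ks$ has ring $L_{n_k,1+u_k}$, and $E_k$ is not outer for it. Hence $a(E_k)=1$.

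Thus $s$ is the seed of a cluster chart on the complement of the frozen divisors. Since $\overline{\mathcal A}(s)\subseteq\mathcal U(s)\subseteq\operatorname{Cox}(Z)$, both inclusions are equalities, and Theorem 3.3 finishes the proof. ∎

The next lemma is our tool for excluding resonance.

**Lemma 3.5.** *Consider a cluster chart on a quasi-affine variety $U$. If $u_j=u_k^{\pm1}$ and $j\ne k$, then $n_j$ and $n_k$ are linearly independent.*

*Proof.* Suppose not, and put $g=1+u_k$. For a suitable primitive $n$, the divisors $E_j,E_k,E_k'$ have valuations of the form $v_{en,g}$. Since $U$ is separated, the three values of $e$ are distinct, say $e_1<e_2<e_3$. Let $E$ be the divisor corresponding to $e_2$.

Take $f=\sum f_i\in\mathcal O(U)\subseteq L$. By (2), $ei+\operatorname{ord}_gf_i\geq0$ for $e=e_1$ and $e=e_3$. Hence $e_2i+\operatorname{ord}_gf_i>0$ for all $i\neq0$, and $f|_E=f_0|_E$.

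So the image of $\mathcal O(U)$ in $\mathbb C(E)$ lies in the image of $\mathbb C[n^\perp]/(g)$, which has dimension $\dim U-2$. This is impossible, because on a quasi-affine variety the global functions generate the field $\mathbb C(E)$. ∎

## 4 Lifting cluster structures

**Assumptions.** In Sections 4.1 and 4.2, $Z$, $Y$ and $t$ are as in Theorem 1.1. We take $L=L(t)$ and $M=\mathbb Z^I$, and we let $(e_i)$ be the dual basis of $N$.

### 4.1 The lifted seed

Write $B_k=r_km_k$, with $r_k\geq1$ and $m_k$ primitive. Then
$$1+u_k=\prod_{\epsilon}(1+u_{k,\epsilon}),\qquad u_{k,\epsilon}=\epsilon x^{m_k},$$
where $\epsilon$ runs over the solutions of $(-\epsilon)^{r_k}=-1$. Let $v_{k,\epsilon}$ be the valuation of the prime $1+u_{k,\epsilon}$ of $L(\mu_kt)$. These valuations are distinct, and they satisfy $n(v_{k,\epsilon})=e_k$ and $a(v_{k,\epsilon})=1$.

**Lemma 4.1.** *The ring $L(t)$ is a chart on $Y$. The valuations of its outer divisors are exactly the $v_{k,\epsilon}$ and the $\operatorname{ord}_i$ $(i\in I_{hf})$. In case (a), all the $r_k$ equal $1$ and $t$ is free of resonance.*

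*Proof.* Inverting the mutable variables of a seed in $\overline{\mathcal A}(t)$ gives the ring of Laurent polynomials of that seed that are polynomial in the highly frozen variables. By Lemma 2.4, $L(t)$ is therefore a chart, and the listed valuations come from outer divisors. Together with the primes of $L(t)$, they define $\mathcal U(t)$. So the list is complete if and only if $\mathcal O(Y)=\mathcal U(t)$.

*Case (a).* The divisors of the $x_i$ generate the free abelian group on the outer divisors, and the semi-frozen variables are units. So there are at most $|I_{uf}|+|I_{hf}|$ outer divisors. We have listed $\sum r_k+|I_{hf}|$ of them. Hence all $r_k=1$ and the list is complete. The argument applies to every $t'\sim t$ and gives $\overline{\mathcal A}(t')=\mathcal U(t')$. By Lemma 2.2, no $t'$ is resonant.

*Case (b).* Apply Theorem 2.1.

*Case (c).* By Theorem 2.1, it is enough to show that every seed is coprime. Suppose that $P_j$ and $P_k$ have a common irreducible factor $g$ in some seed $t'$. Their columns are proportional, so $b_{jk}=b_{kj}=0$. Let $A$ be the Laurent ring in the variables of $t'$ other than $x_j,x_k$. The intersection of the Laurent rings of $t'$, $\mu_jt'$, $\mu_kt'$ and $\mu_j\mu_kt'$ is
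$$\bigoplus_{p,q\in\mathbb Z}A\,P_j^{p^-}P_k^{q^-}x_j^px_k^q=A[x_j,x_j',x_k,x_k']/(x_jx_j'-P_j,\ x_kx_k'-P_k).$$
This ring contains $\mathcal O(Y)$, and it is generated over $A$ by elements of $\mathcal O(Y)$. So it is a localization of $\mathcal O(Y)$. At a point where $x_j,x_j',x_k,x_k',g$ all vanish, the differentials of both equations are multiples of $dg$. This contradicts the smoothness of $Y$. ∎

Let $U\subseteq Y$ be the locus where no frozen variable vanishes. Choose $\delta_k>0$ with $\delta_jb_{jk}=-\delta_kb_{kj}$. The matrix $v_{j,\epsilon'}(u_{k,\epsilon})=b_{jk}/r_k$ is skew-symmetrized by $\lambda_{k,\epsilon}=\delta_k/r_k$. So $L(t)$ and the $u_{k,\epsilon}$ form a cluster chart on $U$. In particular, $\operatorname{Cl}(Z)$ is finitely generated.

We define $\tilde t$ to be the seed of this cluster chart on $U\subseteq Z$. Its mutable vertices are the pairs $(k,\epsilon)$, its frozen vertices form the set $I_{hf}\sqcup D$, and
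$$\tilde b_{j,(k,\epsilon)}=\frac1{r_k}\sum_{i\in I}v_j(x_i)\,b_{ik},\qquad c_{k,\epsilon}=\epsilon,\qquad x_i=\prod_jy_j^{v_j(x_i)},\qquad y_d=\sigma_d.$$
If all $r_k=1$, then $\tilde t$ is ordinary. Putting $\nu_{di}=-v_d(x_i)$, we then find $\tilde B=\binom{B}{-\nu B}$, with the semi-frozen rows of $B$ omitted, and $y_i=x_i\prod_d\sigma_d^{\nu_{di}}$ for $i\notin I_{sf}$. In the setting of [F2], this is the minimal monomial lifting.

**Lemma 4.2.** *For every $t'\sim t$ there is a seed $s\sim\tilde t$ with the following properties, for each mutable vertex $k$ of $t$.*

1. *$x_k(t')=\prod_\epsilon y_{k,\epsilon}(s)$, up to a scalar and a Laurent monomial in the frozen variables.*
2. *The $u_{k,\epsilon}(s)$ are the $r_k$ solutions $u$ of $(-u)^{r_k}=-u_k(t')$.*

*Proof.* This holds for $(t,\tilde t)$. Assume it for $(t',s)$, and let $(b_{jk})$ now denote the matrix of $t'$. Comparing exponents, the entry of $s$ in position $((j,\epsilon'),(k,\epsilon))$ is $b_{jk}/r_k$. In particular, the vertices $(k,\epsilon)$ with fixed $k$ are pairwise unconnected. Mutate once at each of them.

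By 2, we have $\prod_\epsilon(1+u_{k,\epsilon}^{\pm1})=1+u_k^{\pm1}$. Multiplying the exchange relations gives 1 for $\mu_kt'$. By (1), each $u_{k,\epsilon}$ is inverted, and for $j\ne k$ each $u_{j,\epsilon'}$ is multiplied by $(1+u_k^{-\operatorname{sgn}b_{kj}})^{-b_{kj}/r_j}$. This gives 2 for $\mu_kt'$. ∎

### 4.2 Proofs of the main theorems

*Proof of Theorem 1.1.* By Theorem 3.3 and Lemma 4.2, it remains to show that $\tilde t$ is free of resonance. In case (a), the seeds $t$ and $\tilde t$ have the same principal part and the same elements $u_k$, so Lemma 4.1 applies.

In the other cases $U$ is quasi-affine. Suppose that $s$ is the first resonant seed along a sequence of mutations starting at $\tilde t$. By Lemma 3.2, it lies over a cluster chart on $U$. Let $\alpha\neq\beta$ be vertices with $u_\alpha=u_\beta^{\pm1}$. We show that $n_\alpha$ and $n_\beta$ are proportional, which contradicts Lemma 3.5.

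*Case (b).* The columns of $B$ are linearly independent. So there is a linear map $\pi:M_{\mathbb Q}\to N_{\mathbb Q}$ with $\pi(B_k)=\delta_ke_k$. In the initial chart we then have
$$\pi(m_\gamma)=\lambda_\gamma n_\gamma\quad\text{for every mutable vertex }\gamma.$$
This relation is preserved by (6), because $\lambda$ skew-symmetrizes every matrix in the mutation class, and so $\lambda_\kappa b_{\kappa\gamma}^+=\lambda_\gamma b_{\gamma\kappa}^-$. In the chart of $s$ we have $m_\alpha=\pm m_\beta$. Hence $\lambda_\alpha n_\alpha=\pm\lambda_\beta n_\beta$.

*Case (c).* Now $U$ is smooth and affine, and $\mathcal O(U)$ is generated by cluster variables and inverses of frozen variables. By Lemma 4.2 and the Laurent phenomenon, $\mathcal O(U)\subseteq\overline{\mathcal A}{}^\circ(\tilde t)$.

Put $g=1+u_\alpha$ and $K=\{\gamma:u_\gamma=u_\alpha^{\pm1}\}$. For distinct $\gamma,\kappa\in K$, the degree zero part of $L(\mu_\gamma\mu_\kappa s)$ is $L_{n_\gamma+n_\kappa,g}$. It contains $\mathcal O(U)$, so $v_{n_\gamma+n_\kappa,g}$ has a centre on $U$. This valuation has $a=1$. By (∗), it is the valuation of a prime divisor of $U$. If $n_\gamma+n_\kappa\ne0$, this divisor is outer, and its index belongs to $K$ by (5).

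Thus the sum of any two of the nonzero vectors $n_\gamma$ $(\gamma\in K)$ is zero or is again one of them. Choose a real linear form that vanishes on none of them. It is positive on at most one of them, since otherwise we could add a positive one to the largest. Likewise it is negative on at most one. Hence $K=\{\alpha,\beta\}$ and $n_\alpha+n_\beta=0$. ∎

*Proof of Theorem 1.2.* We have shown that $\overline{\mathcal A}(\tilde t)=\mathcal U(\tilde t)$. Also $a(E_i)=0$ for $i\in I_{hf}$. So Theorem 3.3 gives the equivalence of 1 and 2, and the last assertion.

The form $\Omega$ has no zeros or poles on $U$, and therefore
$$\operatorname{div}\Omega+\sum_{j\in I_{hf}\sqcup D}E_j=\sum_{d\in D}a(E_d)E_d\geq0.$$
Thus 2 implies 3. If 3 holds, the right-hand side is the divisor of some $f\in\mathcal O(Z)\cap\mathcal O(Y)^\times$. Under either of the additional hypotheses, $f$ is constant. So all $a(E_d)$ vanish. ∎

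### 4.3 Some examples

**Corollary 4.3.** *Let $G$ be a complex semisimple group and $\Pi\subseteq G/P$ a projected Richardson variety. Then $\operatorname{Cox}(\Pi)$ is an ordinary graded upper cluster algebra. Its frozen variables are the sections of the projected Richardson divisors of $\Pi$.*

*Proof.* By [KLS], the variety $\Pi$ is normal, its open stratum $Y$ is isomorphic to an open Richardson variety, and the sum of the projected Richardson divisors forming $\Pi\setminus Y$ is anticanonical. By [CGGLSS, GLSB], $Y$ is affine and $\mathcal O(Y)$ is an upper cluster algebra with invertible frozen variables, whose exchange matrix has an integral left inverse. In particular, the matrix has maximal rank and primitive columns. Apply Theorem 1.1(b) and condition 3 of Theorem 1.2. ∎

**Example 4.4.** Let $t$ have maximal rank and no semi-frozen vertex. The finite cluster variety of [F2, Section 5] is open in $\operatorname{Spec}\overline{\mathcal A}(t)$, so it is quasi-affine. Its diagonal partial compactification adds one coordinate hyperplane to each neighbouring cluster chart, and these hyperplanes are poles of $\Omega$. Hence its Cox ring is $\overline{\mathcal A}(\tilde t)$. This is [F2, Theorem 1.4] without the factoriality assumption.

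## 5 Surfaces

Let $(Z,\Delta)$ be a Looijenga pair. Blowing up a node of $\Delta$ (a *corner* blow-up) or a smooth point of $\Delta$ (an *interior* blow-up) gives a new Looijenga pair. By adjunction, the contraction of any $(-1)$-curve is the inverse of one of these operations.

A *toric model* is a diagram $Z\leftarrow S\to\bar S$, where the first map is a sequence of corner blow-ups and the second is a sequence of interior blow-ups of a toric pair. If the fan of $\bar S$ contains two opposite rays, then $\bar S$ is ruled. An *elementary transformation* blows up a centre of $S\to\bar S$ lying on one of the two corresponding sections, and contracts the fibre through it. We use two results.

* Every Looijenga pair has a toric model [GHK2, Proposition 1.3].
* Any two toric models of a pair are related by a sequence of corner blow-ups, their inverses, and elementary transformations [HK, Proposition 3.27].

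A toric model gives a chart on $Z\setminus\Delta$ with $\operatorname{div}\Omega=-\Delta$, whose outer divisors are the exceptional curves of $S\to\bar S$. Suppose that the point $\{1+u=0\}$ of the toric curve with primitive vector $n$ is blown up $e$ times. The resulting curves have valuations $v_{in,1+u}$ for $1\le i\le e$. Those with $i<e$ are $(-2)$-curves disjoint from the boundary.

Replacing $u$ by $u^{-1}$ if needed, we may take its exponent to be $\det(n,\cdot)$. The matrix of Definition 3.1 is then skew-symmetrizable, so we have a cluster chart.

This chart is resonant exactly when a point is blown up twice, or two centres lie at the opposite ends of one fibre $\{1+u=0\}$. In both cases $Z\setminus\Delta$ contains a $(-2)$-curve. If the chart is not resonant, an elementary transformation changes its ring and outer divisors as a mutation does in Lemma 3.2.

**Lemma 5.1.** *Let $Z$ be a smooth projective surface and $\Delta$ a reduced curve. Consider a cluster chart on $Z\setminus\Delta$ with $\operatorname{div}\Omega=-\Delta$. Then $(Z,\Delta)$ is a Looijenga pair, and the chart comes from a toric model, up to inverting some of the $u_k$.*

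*Proof.* By Lemma 2.3, the components of $\Delta$ have monomial valuations. Choose a smooth complete fan containing their rays and the rays through the $n_k$, and let $\bar S$ be its toric surface. Let $S\to\bar S$ be the shortest sequence of interior blow-ups that extracts all the valuations (4).

Every curve of $Z$ appears on $S$. So the birational map $S\dashrightarrow Z$ is a morphism, hence a sequence of contractions of $(-1)$-curves. Each contracted curve is either a boundary component or one of the $(-2)$-curves described above. Contracting boundary components does not affect the latter. By induction, only boundary components are contracted. ∎

**Lemma 5.2.** *If $Z\setminus\Delta$ contains a $(-2)$-curve $C$, then the Looijenga pair $(Z,\Delta)$ has a resonant toric model.*

*Proof.* Contract $C$ to a node of a surface $Z'$. Since $K_{Z'}$ is not nef, there is an extremal contraction of $Z'$. There are three cases.

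* It is birational. The strict transform $E$ of the contracted curve has $K_Z\cdot E<0$ and $E^2+(E\cdot C)^2/2<0$. So $E$ is a $(-1)$-curve with $E\cdot C\leq1$.
* It is a fibration over a curve. Then $C$ lies in a reducible fibre of a ruling of $Z$. This fibre contains a $(-1)$-curve $E$, and $E\cdot C\le1$.
* Its target is a point. Then $Z=\mathbb F_2$. After a corner blow-up, the fibre through the chosen node becomes a $(-1)$-curve $E$ with $E\cdot C=1$.

Toric models lift along both kinds of blow-up, and resonance persists. So if $E\cdot C=0$, we contract $E$ and use induction on the Picard number.

If $E\cdot C=1$, we contract $E$ and then $C$. This presents our pair as the result of two interior blow-ups at the same point of another Looijenga pair. Any toric model of the latter lifts to a resonant one. ∎

**Proposition 5.3.** *A cluster chart as in Lemma 5.1 is free of resonance if and only if $Z\setminus\Delta$ contains no $(-2)$-curve.*

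*Proof.* If a sequence of mutations reaches a resonant seed, the first such seed lies over a cluster chart. By Lemma 5.1, this gives a resonant toric model, and hence a $(-2)$-curve in $Z\setminus\Delta$.

Suppose instead that the chart is free of resonance. By Lemma 5.1, [HK, Proposition 3.27] and induction, the chart of every toric model is obtained from it by mutations, up to inverting some $u_k$. So no toric model is resonant, and Lemma 5.2 applies. ∎

*Proof of Theorem 1.4.* If $\operatorname{Cox}(Z)$ is a graded upper cluster algebra, Theorem 3.4 gives a cluster chart as in Lemma 5.1 that is free of resonance. Lemma 5.1 and Proposition 5.3 then give the required pair.

Conversely, given such a pair, the chart of any toric model is free of resonance by Proposition 5.3, and Theorem 3.4 applies. ∎

## 6 Two counterexamples

### 6.1 A threefold whose Cox ring has no graded cluster structure

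Consider the ordinary seed $t$ without frozen vertices given by
$$B=\begin{pmatrix}0&1&-1\\-4&0&2\\4&-2&0\end{pmatrix},\qquad
\begin{aligned}x_1x_1'&=x_2^4+x_3^4,\\ x_2x_2'&=x_1+x_3^2,\\ x_3x_3'&=x_1+x_2^2.\end{aligned}$$
Lampe [La] studied it in connection with a Diophantine equation. Each mutation replaces $B$ by $-B$. So all the seeds are coprime, and $\overline{\mathcal A}(t)=\mathcal U(t)$.

Let $Y_1\subset\mathbb A^4$, with coordinates $x_2,x_3,z,w$, be the irreducible hypersurface
$$wx_1=z^2-2,\qquad\text{where }x_1:=zx_2x_3-x_2^2-x_3^2 .$$

**Lemma 6.1.** *The variety $Y_1$ is smooth, $\mathcal O(Y_1)=\overline{\mathcal A}(t)$, and $\mathcal O(Y_1)^\times=\mathbb C^\times$.*

*Proof.* At a singular point, the derivatives in $w$ and $z$ give $x_1=0$, $z^2=2$ and $wx_2x_3=2z\neq0$. The other two give $zx_3=2x_2$ and $zx_2=2x_3$. Hence $z^2=4$, a contradiction.

On $Y_1$ we have
$$x_1'=wx_2^2x_3^2-2zx_2x_3+x_1,\qquad x_2'=zx_3-x_2,\qquad x_3'=zx_2-x_3 .$$
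Two of $x_1,x_2,x_3$ vanish together only on the two lines $\{x_2=x_3=0,\ z^2=2\}$. The formulas show that each locus $\{x_k=x_k'=0\}$ also has dimension one. So at the generic point of any divisor, one of the clusters of $t,\mu_1t,\mu_2t,\mu_3t$ consists of units. Hence $\mathcal U(t)\subseteq\mathcal O(Y_1)$.

Conversely, the expressions
$$z=\frac{x_1+x_2^2+x_3^2}{x_2x_3}=\frac{x_2+x_2'}{x_3}=\frac{x_3+x_3'}{x_2},\qquad w=\frac{z^2-2}{x_1}=\frac{x_1'+2zx_2x_3-x_1}{x_2^2x_3^2}$$
show that $z,w\in\mathcal U(t)$.

Finally, a unit and its inverse are Laurent monomials with nonnegative exponents, so they are constant. ∎

*Proof of Theorem 1.3(1).* Let $\mathbb G_m$ act on $Y_1$ with weights $(1,1,0,-2)$, and let $\xi$ be the generating vector field.

*Step 1: the quotient surface.* In $\mathbb P^1\times\mathbb P^1$, with coordinates $z$ and $q=x_3/x_2$, let $\Gamma$ be the curve $zq-1-q^2=0$. Let $S$ be the blow-up of the four points of $\Gamma$ where $z^2=2$, and let $\Delta$ be the strict transform of $\Gamma\cup\{z=\infty\}$. Then $(S,\Delta)$ is a Looijenga pair. The strict transforms of the fibres $z=\pm\sqrt2$ are $(-2)$-curves in $V=S\setminus\Delta$.

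The open set $\{x_2\neq0\}$ of $Y_1$ is the product of $\mathbb G_m$ with the surface $w'(zq-1-q^2)=z^2-2$, where $w'=wx_2^2$. The same holds for $\{x_3\ne0\}$, with $q^{-1}$ in place of $q$. These two surfaces cover $V$. So, away from two lines, $Y_1$ is a $\mathbb G_m$-torsor over $V$. The contraction
$$\omega=\iota_\xi\Omega=\pm\frac{dz\wedge dq}{zq-1-q^2}$$
descends to a form on $S$ with divisor $-\Delta$.

*Step 2: any cluster chart is equivariant.* Suppose that $\operatorname{Cox}(Y_1)$ is a graded upper cluster algebra. Let $(L,(E_k),(u_k))$ be the cluster chart given by Theorem 3.4. It is free of resonance.

The forms $\Omega$ and $\omega$ are regular on $Y_1$, hence on $\operatorname{Spec}L$. They are linear combinations of wedges of forms $d\log$, so they have logarithmic poles on the boundary of a compactification $(\mathbb P^1)^3$ of this torus. The logarithmic cotangent bundle of that compactification is trivial. Therefore both forms are invariant on $\operatorname{Spec}L$.

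It follows that $\Omega$ is proportional to the volume form of the chart. As it has no pole on $Y_1$, there are no frozen divisors. It also follows that $\xi$ is an invariant vector field, so the monomials of $L$ are eigenfunctions of $\mathbb G_m$.

Since $n_k\neq0$, each $E_k$ is a component of the divisor of a monomial. So it is $\mathbb G_m$-stable, and it is the preimage of a curve $C_k\subset V$. The eigenfunction $u_k$ equals $-1$ on $E_k$, so it has weight zero.

*Step 3: descent.* The function $x_2\in L$ has weight one, so some monomial $\chi$ has weight one. Hence $L=L_0[\chi^{\pm1}]$, where $L_0$ is the weight zero part. The prime divisors of $V$ correspond to the stable prime divisors of $Y_1$, and the primes of $L_0$ correspond to the stable primes of $L$.

Thus $(L_0,(C_k),(u_k))$ is a cluster chart on $V$, with volume form proportional to $\omega$. It has the same elements $u_k$ and the same matrix as the chart on $Y_1$, so it is free of resonance. This contradicts Proposition 5.3, because $V$ contains $(-2)$-curves. ∎

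### 6.2 Scalars cannot be avoided

*Proof of Theorem 1.3(2).* Let $Y_2$ be the smooth surface $xx'=1+z^3$. Its coordinate ring is the upper cluster algebra of a seed of maximal rank, with $x$ mutable and $z$ highly frozen. Its units are constant.

Let $\zeta_1,\zeta_2,\zeta_3$ be the roots of $1+z^3$, and let $E_i=\{x=0,\ z=\zeta_i\}$. The open set $W_i=Y_2\setminus\bigcup_{j\neq i}E_j$ is an affine plane with coordinates $x$ and $(z-\zeta_i)/x$. Any two of the $W_i$ meet in $\{x\ne0\}\simeq\mathbb G_m\times\mathbb A^1$. This cover gives
$$H^2_{dR}(Y_2)\simeq\mathbb C^3/\mathbb C(1,1,1),$$
where $(\lambda_i)$ corresponds to the cocycle $(\lambda_i-\lambda_j)\,dx/x$. Up to a common sign, the algebraic Chern classes of the $E_i$ are the standard basis vectors.

The form $\omega=dz\wedge dx/x$ is regular and nowhere zero, and this determines it up to a scalar. On $W_i$ it has the primitive $(z-\zeta_i)\,dx/x$. So its class is $\pm(\zeta_1,\zeta_2,\zeta_3)$.

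Suppose that $\operatorname{Cox}(Y_2)$ is the upper cluster algebra of an ordinary graded seed. Conjugating the coefficients of Laurent polynomials gives an antilinear automorphism that preserves each homogeneous component. It restricts to an antilinear automorphism $\tau$ of $\mathcal O(Y_2)$. The homogeneous components represent all the invertible $\mathcal O(Y_2)$-modules, so $\tau$ acts trivially on $\operatorname{Pic}(Y_2)$.

Hence $\tau$ acts antilinearly on algebraic de Rham cohomology, fixes the Chern classes, and preserves the line spanned by $[\omega]$. There are therefore $\lambda,\mu\in\mathbb C$ with $\bar\zeta_i=\lambda\zeta_i+\mu$ for all $i$. Since $\bar\zeta_i=\zeta_i^{-1}$, the nonzero polynomial $\lambda X^2+\mu X-1$ has three distinct roots, which is absurd. ∎
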